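# Banach SSD spaces without norm conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper, we remove the three conditions on the norm from Simons' theory of VZ functions and MAS functions. We show that these conditions cannot in general be recovered by renorming. For separable $E$, we identify the functions on $E\times E^*$ that become VZ functions under some equivalent norm.

## 0 Introduction

Let $B$ be a Banach space with a continuous symmetric bilinear form, $q$ be the associated quadratic form, and $\iota\colon B\to B^*$ be the associated operator. Let $\tilde q$ be a quadratic form on $B^*$ dual to $q$. Write $p:=\frac12\|\cdot\|^2+q$ and $\tilde p:=\frac12\|\cdot\|^2+\tilde q$. (Full definitions are given below.) The theory of Simons [9] uses three conditions on the norm:

- **(N1)** $p\ge0$ on $B$;
- **(N2)** $\tilde p\ge0$ on $B^*$;
- **(N3)** for all $u\in B^*$, $\inf\tilde p(u-\iota(B))=0$.

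Under (N1), [9, Theorem 2.9] shows that the set $\mathcal P(f)$ on which a lower semicontinuous VZ function $f$ equals $q$ is maximally $q$-positive. Under all three conditions, [9, Theorems 4.9 and 4.10] show that the VZ functions are exactly the MAS functions, and that the maximally $q$-positive sets they represent are exactly those of type (NI). These theorems extend work of Voisei and Zălinescu [12] and of Marques Alves and Svaiter [5, 6] on $E\times E^*$.

The later work known to us keeps conditions of this kind. The forms in [10] are contractive. In [11], $\|\iota\|\le1$, and $\tilde q$ is replaced by a function $s_L$ built from the norm; under (N2), that function equals $\tilde q$ exactly when (N3) holds. The recent estimates of Yang [13] concern sets of type (NI) in $E\times E^*$ with the usual weighted norms. In this paper, we dispense with (N1)–(N3) altogether.

Section 1 contains the preliminaries. In Definition 2.1, we introduce *weak VZ functions*, for which $p$ may change sign. Theorem 2.5 shows that all of [9, Theorem 2.9] holds for them, with the same sharp constant. The earlier proofs deduce from the smallness of a sum of two nonnegative terms that each term is small. That step is no longer available, and Lemma 2.4 replaces it.

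Our main result is Theorem 3.4. A special case is the following.

> *Let $\tilde q$ be any continuous dual form, and let $f\ge q$ be proper, convex and lower semicontinuous. Then $f$ is an MAS function if, and only if, it is a weak VZ function for every equivalent norm satisfying (N2). This happens if, and only if, $\inf\tilde q(u-\iota(\mathcal P(f)))\le0$ for all $u\in B^*$. In this case, $\mathcal P(f)$ is maximally $q$-positive.*

In fact, $\tilde q$ can be replaced by any *dual function*, which need be neither finite nor a quadratic form. Theorem 3.5 is the corresponding result for sets, and includes an approximation property of Gossez type. Remark 3.6 explains how the theorems of [9] are recovered.

Section 4 shows that these results do not follow from the old ones by renorming. In Example 4.1, an MAS function is not a VZ function for any equivalent norm satisfying (N1). In Example 4.2, no single norm, and no countable family of norms, can replace "every equivalent norm satisfying (N2)".

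In Section 5, we specialize to $E\times E^*$. Theorem 5.1 is a quantitative form of the equivalence of type (NI) and strong representability. Theorem 5.2 describes, for separable $E$, all the functions that are VZ functions for some equivalent norm. Its proof uses Asplund's averaging of norms, which is presented in the Appendix, Section 6.

We leave two questions open. We do not know whether Theorem 3.5(a–e) extends to discontinuous dual forms, none of which can satisfy both (N2) and (N3). Nor do we know whether separability is needed in Theorem 5.2(b).

## 1 Continuous SSD spaces

**Definition 1.1.** A *continuous SSD space* is a nonzero real Banach space $B$ with a continuous symmetric bilinear form $\lfloor\cdot,\cdot\rfloor$. From now on, $B$ is such a space. We put $q(b):=\frac12\lfloor b,b\rfloor$, and define $\iota\colon B\to B^*$ by $\langle b,\iota c\rangle=\lfloor b,c\rfloor$.

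The word *norm* will always mean a norm equivalent to the original one. Given a norm, we put $g:=\frac12\|\cdot\|^2$ and $p:=g+q$. The conjugate $g^*$ is half the square of the dual norm. The Banach SSD spaces of [9] are those for which $p\ge0$.

A nonempty set $A\subset B$ is *$q$-positive* if $q(a-a')\ge0$ for all $a,a'\in A$. It is *maximally $q$-positive* if no larger set is $q$-positive.

We denote by $\mathcal{PC}(B)$ the proper convex functions $B\to\,]-\infty,\infty]$, and by $\mathcal{PCLSC}(B)$ the lower semicontinuous ones. We put $f^@:=f^*\circ\iota$. If $f\in\mathcal{PC}(B)$ and $f\ge q$, we write
$$\Gamma_f:=f-q\quad\text{and}\quad\mathcal P(f):=\{b\in B\colon \Gamma_f(b)=0\},$$
and we say that $f$ *represents* $\mathcal P(f)$.

For all $b,c\in B$ and $t\in\mathbb R$,
$$q(tb+(1-t)c)=tq(b)+(1-t)q(c)-t(1-t)q(b-c).\tag{1.1.1}$$
So, for $f$ as above and $0<t<1$,
$$\Gamma_f(tb+(1-t)c)\le t\Gamma_f(b)+(1-t)\Gamma_f(c)+t(1-t)q(b-c).\tag{1.1.2}$$

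Lemmas 1.2 and 1.4 are known [9, 10]. We include the proofs to make it clear that no norm condition is involved.

**Lemma 1.2.** *Let $f\in\mathcal{PC}(B)$, $f\ge q$ and $a\in\mathcal P(f)$. Then $\Gamma_f(b)+q(b-a)\ge0$ for all $b\in B$. Furthermore, $\mathcal P(f)$ is $q$-positive and $f^@(a)=q(a)$.*

**Proof.** Put $c=a$ in (1.1.2), divide by $t$ and let $t\to0$. This gives the inequality, and hence the $q$-positivity. The inequality can be written $\lfloor b,a\rfloor-f(b)\le q(a)$, and equality holds when $b=a$. ∎

**Definition 1.3.** For a $q$-positive set $A$, $u\in B^*$ and $b\in B$, let
$$\Theta_A(u):=\sup_{a\in A}\,[\langle a,u\rangle-q(a)],\qquad \Psi_A(b):=\sup_{u\in B^*}[\langle b,u\rangle-\Theta_A(u)].$$
Let $\Phi_A:=\Theta_A\circ\iota$, so that $\Phi_A(b)=q(b)-\inf q(A-b)$. The function $\Psi_A$ is denoted by ${}^*\Theta_A$ in [9].

**Lemma 1.4.** *Let $A$ be $q$-positive.*

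(a) *If $h\in\mathcal{PC}(B)$ and $h\le q$ on $A$, then $h^*\ge\Theta_A$.*

(b) *$\Psi_A\ge\Phi_A$ on $B$, $\Psi_A=\Phi_A=q$ on $A$, and $\Psi_A^*=\Theta_A$.*

(c) *If $A$ is maximally $q$-positive, then $\Phi_A$ and $\Psi_A$ belong to $\mathcal{PCLSC}(B)$ and represent $A$.*

**Proof.** (a) is immediate.

(b) Clearly $\Phi_A=q$ on $A$. Restricting $u$ to $\iota(A)$ in the definition of $\Psi_A$ therefore gives $\Psi_A\ge\Phi_A$. The definitions also give $\Psi_A\le q$ on $A$ and $\Psi_A^*\le\Theta_A$. Now apply (a).

(c) By maximality, $\Phi_A>q$ outside $A$. Now apply (b). ∎

We will use the following three classical results.

**Lemma 1.5.** (a) (Ekeland [2]) *Let $D\subset B$ be closed, $h\colon D\to[0,\infty]$ be lower semicontinuous, $h(c_0)<\infty$ and $\kappa>0$. Then there exists $c\in D$ such that $h(c)+\kappa\|c-c_0\|\le h(c_0)$ and, for all $b\in D$, $h(b)\ge h(c)-\kappa\|b-c\|$.*

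(b) (Fan–Glicksberg–Hoffman [3]) *Let $F_1,\dots,F_m$ be real convex functions on a nonempty convex set. Either they are all negative at some point, or some convex combination of them is nonnegative everywhere.*

(c) (Rockafellar [8]) *Let $f\in\mathcal{PC}(B)$ and let $h\colon B\to\mathbb R$ be convex and continuous. Then $(f+h)^*(u)=\min_{v\in B^*}[f^*(v)+h^*(u-v)]$ for all $u\in B^*$. Consequently, if $f^*$ is proper, then $(f+h)^{**}=f^{**}+h^{**}$ on $B^{**}$.*

## 2 Weak VZ functions

In this section, the norm is fixed but arbitrary.

**Definition 2.1.** A function $f\in\mathcal{PC}(B)$ is a *weak VZ function* if $f\ge q$ and
$$\text{for all }c\in B,\qquad\inf_{b\in B}\,[\Gamma_f(b)+p(b-c)]\le0.\tag{2.1.1}$$
A set $A$ is *$p$-dense* if $\inf p(A-c)\le0$ for all $c\in B$. When $p\ge0$, these are the VZ functions and the $p$-dense sets of [9].

Our first two lemmas follow the standard route from Ekeland's principle to an error bound. A connection between that principle and this subject was suggested in the introduction of [11].

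**Lemma 2.2.** *Let $f\in\mathcal{PC}(B)$, $f\ge q$, $D\subset B$ be convex, $c\in D$, $\alpha:=\sqrt{\Gamma_f(c)}<\infty$ and $\kappa,\theta>0$. Suppose that $\sqrt{\Gamma_f}\ge\alpha-\kappa\|\cdot-c\|$ on $D$. Then, for all $b\in D$,*
$$\Gamma_f(b)+q(b-c)+\theta g(b-c)\ge\alpha^2(1-2\kappa^2/\theta).$$

**Proof.** For $0<t<1$, the hypothesis gives $\Gamma_f(tb+(1-t)c)\ge\alpha^2-2\kappa\alpha t\|b-c\|$. Combine this with (1.1.2), divide by $t$ and let $t\to0$. We obtain
$$\Gamma_f(b)+q(b-c)\ge\alpha^2-2\kappa\alpha\|b-c\|.$$
It remains to note that $\frac12\theta r^2-2\kappa\alpha r\ge-2\kappa^2\alpha^2/\theta$ for all real $r$. ∎

**Lemma 2.3.** *Let $f\in\mathcal{PCLSC}(B)$ be a weak VZ function and $c_0\in\operatorname{dom}f$. Then $\operatorname{dist}(c_0,\mathcal P(f))\le\sqrt{2\Gamma_f(c_0)}$. In particular, $\mathcal P(f)\ne\emptyset$.*

**Proof.** Let $0<\kappa<1/\sqrt2$, and let $c$ be given by Lemma 1.5(a) with $D:=B$ and $h:=\sqrt{\Gamma_f}$. By (2.1.1) and Lemma 2.2 with $\theta=1$, we have $\Gamma_f(c)(1-2\kappa^2)\le0$. Thus $c\in\mathcal P(f)$, and $\|c-c_0\|\le\sqrt{\Gamma_f(c_0)}/\kappa$. Let $\kappa\to1/\sqrt2$. ∎

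The next lemma is the main step in this section.

**Lemma 2.4.** *Let $f\in\mathcal{PCLSC}(B)$ be a weak VZ function and $\varepsilon>0$. Then there exists $a\in\mathcal P(f)$ such that $p(a)\le\varepsilon$.*

**Proof.** Write $\Gamma:=\Gamma_f$, and let
$$D:=\{b\in B\colon f(b)+g(b)\le\varepsilon\}=\{b\in B\colon\Gamma(b)+p(b)\le\varepsilon\}.$$
This set is closed and convex, and it is nonempty by (2.1.1). It is bounded because $f$ has a continuous affine minorant. Choose $R\ge1$ such that $\|\cdot\|\le R$ on $D$, and put
$$L:=\max\{1,\|\iota\|\},\qquad\theta:=\min\Big\{\frac1{256L^2},\frac{\varepsilon}{32L^2R^2}\Big\}.$$

Let $c\in D$ be given by Lemma 1.5(a) with $h:=\sqrt\Gamma$ and $\kappa:=\sqrt\theta/2$. It suffices to prove that $\alpha:=\sqrt{\Gamma(c)}$ is zero, for then we can take $a:=c$.

Suppose that $\alpha>0$. Define real convex functions on $\operatorname{dom}f$ by
$$F_1(b):=\Gamma(b)+p(b)-\varepsilon,\qquad F_2(b):=\Gamma(b)+q(b-c)+\theta g(b-c)-\tfrac12\alpha^2.$$
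By Lemma 2.2, $F_2\ge0$ on $D$, so $F_1$ and $F_2$ are never both negative. Lemma 1.5(b) gives $\lambda\in[0,1]$ such that
$$\lambda F_1+(1-\lambda)F_2\ge0\quad\text{on }\operatorname{dom}f.\tag{2.4.1}$$
Put $z:=(1-\lambda)c$ and let $0<\eta\le\alpha^2$. From (2.1.1), there exists $b$ such that
$$\Gamma(b)+p(b-z)<\eta.\tag{2.4.2}$$

We first estimate $\|b-c\|$. Lemma 2.3 provides $a_0\in\mathcal P(f)$ with $\|a_0-c\|\le2\alpha$. Then $\|a_0-z\|\le r:=2\alpha+\lambda R$, and $\eta\le r^2/4$. From (2.4.2) and Lemma 1.2,
$$\begin{aligned}
\tfrac12\|b-z\|^2&\le\eta+q(b-a_0)-q(b-z)\\
&=\eta+\lfloor b-z,z-a_0\rfloor+q(z-a_0)\le Lr\|b-z\|+\tfrac34L^2r^2.
\end{aligned}$$
Hence $\|b-z\|\le3Lr$, and so $\|b-c\|\le4Lr$. By the choice of $\theta$,
$$\theta g(b-c)\le16\theta L^2(4\alpha^2+\lambda^2R^2)\le\tfrac14\alpha^2+\tfrac12\lambda^2\varepsilon.\tag{2.4.3}$$

Next, (1.1.1) gives
$$\lambda q(b)+(1-\lambda)q(b-c)=q(b-z)+\lambda(1-\lambda)q(c).$$
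We also have
$$\lambda g(b)\le g(b-z)+\lambda(1-\lambda)g(c).$$
This is trivial for $\lambda=0$. For $\lambda>0$, it follows by applying the convexity of $g$ to $b=\lambda\cdot\frac{b-z}\lambda+(1-\lambda)c$.

Combining these two relations with (2.4.2), (2.4.3) and $p(c)\le\varepsilon$, we obtain
$$\begin{aligned}
\lambda F_1(b)+(1-\lambda)F_2(b)&\le\eta+\lambda(1-\lambda)\varepsilon-\lambda\varepsilon+(1-\lambda)\big(\tfrac12\lambda^2\varepsilon-\tfrac14\alpha^2\big)\\
&\le\eta-\tfrac12\lambda^2\varepsilon-\tfrac14(1-\lambda)\alpha^2.
\end{aligned}$$
For small $\eta$, this contradicts (2.4.1). ∎

**Theorem 2.5.** *Let $f\in\mathcal{PCLSC}(B)$, $f\ge q$ and $A:=\mathcal P(f)$. Then $f$ is a weak VZ function if, and only if, $A$ is $p$-dense. In this case:*

(a) *For all $c\in B$, $\frac12\operatorname{dist}(c,A)^2\le-\inf q(A-c)\le\Gamma_f(c)$.*

(b) *If $h\in\mathcal{PC}(B)$, $h\ge q$ and $\mathcal P(h)\supset A$, then $h$ is a weak VZ function.*

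(c) *$A$ is maximally $q$-positive.*

(d) *$f^@$ is a lower semicontinuous weak VZ function, and $\mathcal P(f^@)=A$.*

**Proof.** If $A$ is $p$-dense, we obtain (2.1.1) by restricting $b$ to $A$. The same observation proves (b).

Conversely, let $f$ be a weak VZ function and $c\in B$. Put $f_c:=f(\cdot+c)-\lfloor\cdot,c\rfloor-q(c)$. Then $f_c-q=\Gamma_f(\cdot+c)$, so $f_c$ is a lower semicontinuous weak VZ function representing $A-c$. Lemma 2.4 gives $\inf p(A-c)\le0$.

The rest is deduced from $p$-density as in [9]. We have $\inf g(A-c)+\inf q(A-c)\le0$, which together with Lemma 1.2 gives (a). Since $A$ is closed and $q$-positive, (a) implies (c).

Finally, Lemma 1.4 gives $f^@\ge\Phi_A\ge q$. By Lemma 1.2, $\mathcal P(f^@)$ is a $q$-positive set containing $A$. So (d) follows from (b) and (c). ∎

The constant in (a) is sharp even when $p\ge0$; see [9, Remark 2.17].

We end this section with the dual form of (2.1.1). For $\|\iota\|\le1$, it is due to Simons [11, Section 5], and the same computation works in general.

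**Lemma 2.6.** *For $u\in B^*$, let*
$$s_g(u):=\sup_{c\in B}\,[\langle c,u\rangle-q(c)-g^*(u-\iota c)].$$
*A function $f\in\mathcal{PC}(B)$ with $f\ge q$ is a weak VZ function if, and only if, $f^*\ge s_g$.*

**Proof.** Fix $c$, and put $h(b):=g(b-c)-\lfloor b,c\rfloor+q(c)$. Then $\Gamma_f+p(\cdot-c)=f+h$ and $h^*(-u)=g^*(u-\iota c)-\langle c,u\rangle+q(c)$. By Lemma 1.5(c), $\inf(f+h)\le0$ exactly when $f^*(u)+h^*(-u)\ge0$ for all $u$. ∎

## 3 Dual functions and MAS functions

**Definition 3.1.** A *dual function* is a norm lower semicontinuous function $s\colon B^*\to\,]-\infty,\infty]$ such that $s(0)=0$, $s(tu)=t^2s(u)$ for all real $t\ne0$, and
$$\text{for all }u\in B^*\text{ and }c\in B,\qquad s(u+\iota c)=s(u)+\langle c,u\rangle+q(c).\tag{3.1.1}$$

A *dual form* is a symmetric bilinear form $\lceil\cdot,\cdot\rceil$ on $B^*$ such that $\lceil\iota b,u\rceil=\langle b,u\rangle$ for all $b\in B$ and $u\in B^*$. We then write $\tilde q(u):=\frac12\lceil u,u\rceil$ and $\tilde p:=g^*+\tilde q$.

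If the dual form is continuous, then $\tilde q$ is a dual function. So is $\tilde q-K\operatorname{dist}(\cdot,\iota(B))^2$, for every real $K$.

**Definition 3.2.** Let $s$ be a dual function. A function $f\in\mathcal{PC}(B)$ is an *$s$-MAS function* if $f\ge q$ and $f^*\ge s$. A norm is *$s$-admissible* if $g^*+s\ge0$ on $B^*$.

When $s=\tilde q$, we say simply *MAS function*, as in [9]. In that case, admissibility is condition (N2).

A single norm need not carry enough information to determine $s$, but the admissible norms together always do.

**Lemma 3.3.** *Let $s$ be a dual function. Then $s$-admissible norms exist, and $s$ is the pointwise supremum of the functions $s_g$ over all $s$-admissible norms.*

**Proof.** For an admissible norm, (3.1.1) gives
$$\langle c,u\rangle-q(c)-g^*(u-\iota c)\le\langle c,u\rangle-q(c)+s(u-\iota c)=s(u),$$
so $s_g\le s$.

We next construct admissible norms from a fixed norm $\|\cdot\|$. Let $v\in B^*$ satisfy $s(v)>-\frac12$; for example, $v=0$. Then $s>-\frac12$ on the compact segment $[-v,v]$. By lower semicontinuity, there exists $\rho>0$ such that $s>-\frac12$ on
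$$[-v,v]+\{w\in B^*\colon\|w\|\le\rho\}.$$
This set is the dual unit ball of the norm $b\mapsto|\langle b,v\rangle|+\rho\|b\|$. By homogeneity, that norm is admissible, and for it
$$g^*(v)\le\tfrac12.\tag{3.3.1}$$

Now let $u\in B^*$. We claim that
$$s(u)\le m:=\sup_{c\in B}\,[\langle c,u\rangle-q(c)].\tag{3.3.2}$$
We may suppose that $m<\infty$, which forces $q\ge0$ on $B$. Maximizing along lines through $0$, we find $c_n\in B$ such that $\langle c_n,u\rangle=2q(c_n)$ and $q(c_n)\to m$. For all $b\in B$,
$$\langle b,u-\iota c_n\rangle-q(b)=\langle b+c_n,u\rangle-q(b+c_n)-q(c_n)\le m-q(c_n).$$
Hence $\|u-\iota c_n\|^2\le2\|\iota\|(m-q(c_n))\to0$. Thus $s(u)\le\liminf s(\iota c_n)=\lim q(c_n)=m$, as claimed.

Finally, let $\gamma<s(u)$ be real. By (3.3.2), there exist $c\in B$ and $\beta>0$ such that $\langle c,u\rangle-q(c)=\gamma+\frac12\beta^2$. Put $v:=(u-\iota c)/\beta$. From (3.1.1), $s(v)>-\frac12$. For the admissible norm constructed from $v$, (3.3.1) gives
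$$s_g(u)\ge\langle c,u\rangle-q(c)-\beta^2g^*(v)\ge\gamma.\qquad∎$$

We now come to our main result.

**Theorem 3.4.** *Let $s$ be a dual function, $f\in\mathcal{PCLSC}(B)$, $f\ge q$ and $A:=\mathcal P(f)$. The following conditions are equivalent:*

(a) *$f$ is an $s$-MAS function.*

(b) *$f$ is a weak VZ function for every $s$-admissible norm.*

(c) *$A$ is $p$-dense for every $s$-admissible norm.*

(d) *$A\ne\emptyset$ and $\Theta_A\ge s$.*

*If they hold, then $A$ is maximally $q$-positive, $f^@$ represents $A$, and every function representing $A$ is an $s$-MAS function. The equivalence of (a) and (b) does not require $f$ to be lower semicontinuous.*

**Proof.** Lemmas 2.6 and 3.3 give the equivalence of (a) and (b), with no use of the semicontinuity of $f$. Theorem 2.5 gives the equivalence of (b) and (c).

Suppose that (c) holds. Admissible norms exist, so Theorem 2.5 shows that $A$ is maximally $q$-positive and that $f^@$ represents $A$. By Lemma 1.4(c) and Theorem 2.5(b), $\Psi_A$ is a weak VZ function for every admissible norm. Applying (b)$\Rightarrow$(a) to $\Psi_A$, we obtain $\Theta_A=\Psi_A^*\ge s$. This is (d).

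If (d) holds, Lemma 1.4(a) shows that every function representing $A$ is an $s$-MAS function. In particular, (a) holds. ∎

We next state the result in terms of a given set. Let $\mathcal{CLB}(B)$ be the set of convex functions $B\to\mathbb R$ that are Lipschitz on bounded sets.

Condition (g) below is modelled on the dense type of Gossez [4] and on Simons' type (ED). For $E\times E^*$ with its usual dual form, the equivalence of such approximation properties with type (NI) is due to Marques Alves and Svaiter [7] and to Simons [10]. The abstract version in [10, Theorem 6.15] requires contractive forms, and a "compatible" topology on $B^*$ for which $\tilde q$ is continuous.

**Theorem 3.5.** *Let $\lceil\cdot,\cdot\rceil$ be a continuous dual form and $A$ be maximally $q$-positive. The following conditions are equivalent:*

(a) *For all $u\in B^*$, $\inf\tilde q(u-\iota(A))\le0$.*

(b) *$\Theta_A\ge\tilde q$.*

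(c) *$\Phi_A^*\ge\tilde q$.*

(d) *Some lower semicontinuous MAS function represents $A$.*

(e) *Every function representing $A$ is an MAS function.*

(f) *$A$ is $p$-dense for every norm satisfying (N2).*

(g) *Whenever $u\in B^*$ and $\inf\tilde q(u-\iota(A))\ge0$, there is a bounded net $(a_\gamma)$ in $A$ such that*
$$q(a_\gamma)\to\tilde q(u)\quad\text{and, for all }h\in\mathcal{CLB}(B),\quad h(a_\gamma)\to h^{**}(\tilde u),$$
*where $\tilde u:=\lceil\cdot,u\rceil\in B^{**}$.*

**Proof.** The identity
$$\Theta_A(u)=\tilde q(u)-\inf\tilde q(u-\iota(A))\tag{3.5.1}$$
gives (a)$\Leftrightarrow$(b). Lemma 1.4 gives (b)$\Rightarrow$(e)$\Rightarrow$(c)$\Rightarrow$(d). Theorem 3.4 gives (d)$\Rightarrow$(b) and, with $f:=\Phi_A$, (c)$\Leftrightarrow$(f).

Suppose that (g) holds and $\inf\tilde q(u-\iota(A))>0$. Taking $h:=u$, we obtain $\langle a_\gamma,u\rangle\to2\tilde q(u)$. So $\tilde q(u-\iota a_\gamma)=\tilde q(u)-\langle a_\gamma,u\rangle+q(a_\gamma)\to0$, a contradiction. Thus (g)$\Rightarrow$(a).

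It remains to prove (b)$\Rightarrow$(g). Fix a norm satisfying (N2), let $u$ be as in (g), and put $t:=\tilde q(u)$. By (b) and (3.5.1), $\Theta_A(u)=t$. Lemma 1.2, applied to $\Theta_A$ on the space $(B^*,\lceil\cdot,\cdot\rceil)$, now gives
$$\Psi_A^{**}(\tilde u)=\Theta_A^*(\tilde u)=t.$$
For $0<\varepsilon\le1$ and a finite set $F\subset\mathcal{CLB}(B)$ containing the norm, let
$$C(F,\varepsilon):=\{b\in B\colon\Psi_A(b)<t+\varepsilon\text{ and, for all }h\in F,\ h(b)<h^{**}(\tilde u)+\varepsilon\}.$$
These sets are convex and uniformly bounded.

They are also nonempty. Otherwise, Lemma 1.5(b) would give convex coefficients $\lambda_0$ and $\lambda_h$ such that
$$k+\sum_{h\in F}\lambda_hh\ge\lambda_0t+\sum_{h\in F}\lambda_hh^{**}(\tilde u)+\varepsilon\quad\text{on }B,$$
where $k$ equals $\lambda_0\Psi_A$ on $\operatorname{dom}\Psi_A$ and $\infty$ elsewhere. Now $k^{**}(\tilde u)=\lambda_0t$. (If $\lambda_0=0$, this holds because $\tilde u$ lies in the weak\* closure of $\operatorname{dom}\Psi_A$.) Taking biconjugates at $\tilde u$ and using Lemma 1.5(c), we would obtain $0\ge\varepsilon$.

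Fix $F$ and $\varepsilon$. We choose $b_1,b_2,\ldots\in C(F,\varepsilon)$ inductively so that
$$\langle b_j,u\rangle>2t-\varepsilon\quad\text{and, for all }i<j,\quad\lfloor b_i,b_j\rfloor>2t-\varepsilon.$$
To do this, add $-u$ and the functionals $-\iota b_i$ to $F$, and decrease $\varepsilon$. This works because $\langle u,\tilde u\rangle=2t$ and $\langle\iota b_i,\tilde u\rangle=\langle b_i,u\rangle>2t-\varepsilon$.

The average $b$ of $b_1,\dots,b_n$ lies in $C(F,\varepsilon)$, and
$$q(b)\ge\big(1-\tfrac1n\big)\big(t-\tfrac\varepsilon2\big)-\tfrac1n\sup_{C(F,\varepsilon)}|q|.$$
For large $n$, we therefore have $t-\varepsilon<q(b)\le\Psi_A(b)<t+\varepsilon$. By Theorem 3.4 and Theorem 2.5(a), applied to $\Psi_A$, there exists $a_{F,\varepsilon}\in A$ with $\|a_{F,\varepsilon}-b\|\le3\sqrt\varepsilon$.

As $F$ increases and $\varepsilon\to0$, these points form a bounded net. Along it, $q\to t$ and $\limsup h\le h^{**}(\tilde u)$ for all $h\in\mathcal{CLB}(B)$. Taking $h$ linear shows that the net converges weak\* to $\tilde u$. Since $h^{**}$ is weak\* lower semicontinuous, we also have $\liminf h\ge h^{**}(\tilde u)$. ∎

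**Remark 3.6.** Dual forms are not assumed to be continuous in [9], but continuity follows from (N2) and (N3). Indeed, $s_g(u)=\tilde q(u)-\inf\tilde p(u-\iota(B))$, so (N3) says that $s_g=\tilde q$. Thus $\tilde q$ is finite and lower semicontinuous, and by Baire's theorem it is bounded above on some ball. It is bounded below there by (N2). The parallelogram law now shows that the form is continuous.

Since $s_g=\tilde q$, Lemma 2.6 shows that the given norm alone suffices in Theorem 3.4(b). So Theorems 3.4 and 3.5 contain [9, Theorems 4.9(c) and 4.10]. The further conditions (b₁), (b₂), (c₁) and (c₂) of [9, Theorem 4.10] are obtained there from (b) and (c) by taking conjugates, with no use of the norm. They can therefore be added to Theorem 3.5.

## 4 Two examples

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$, and put $\delta(x):=\lim_{\mathcal U}x_n$ for $x\in\ell_\infty$. We identify the subsets of $\mathbb N$ with the points of the compact space $2^{\mathbb N}$. Both examples are variations on the classical fact that $\mathcal U$ lacks the Baire property.

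**Example 4.1.** *There is a lower semicontinuous MAS function that is not a VZ function for any norm satisfying (N1).*

Let $B:=\ell_\infty\times\ell_1$ and $q(x,y):=\langle x,y\rangle+\delta(x)^2$. Then $B^*=\ell_\infty^*\times\ell_\infty$ and $\iota(x,y)=(y+2\delta(x)\delta,x)$. Direct substitution shows that
$$\lceil(\mu,z),(\mu',z')\rceil:=\mu(z')+\mu'(z)-2\delta(z)\delta(z')$$
is a continuous dual form.

Let $f$ be the indicator function of $A:=\{0\}\times\ell_1$. Then $f$ represents $A$. Its conjugate is the indicator function of $\ell_\infty^*\times\{0\}$, on which $\tilde q=0$. So $f$ is an MAS function.

Suppose that $f$ is a VZ function for a norm with $p\ge0$, so that $A$ is $p$-dense. For each $S\subset\mathbb N$, choose $y_S\in\ell_1$ with $p(1_S,y_S)<\frac1{16}$. The inequality $p(\frac12b+\frac12c)\ge0$, the convexity of $g$ and (1.1.1) give $q(b-c)\le2p(b)+2p(c)$. Hence, for all $S,T\subset\mathbb N$,
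$$\langle1_S-1_T,y_S-y_T\rangle+\big(\delta(1_S)-\delta(1_T)\big)^2<\tfrac14.\tag{4.1.1}$$

Since $\ell_1$ is separable, Baire's theorem provides $w\in\ell_1$ and $i\in\{0,1\}$ such that
$$\mathcal S:=\{S\colon\|y_S-w\|_1\le\tfrac18,\ \delta(1_S)=i\}$$
is dense in some nonempty open subset of $2^{\mathbb N}$. That open set contains both a finite set and a cofinite set. So it contains a set $T$ with $\delta(1_T)=1-i$.

Choose $S_k\in\mathcal S$ converging to $T$. Then $\langle1_{S_k}-1_T,w-y_T\rangle\to0$ and $|\langle1_{S_k}-1_T,y_{S_k}-w\rangle|\le\frac18$. Thus (4.1.1) gives $1-\frac18\le\frac14$, which is impossible.

It now follows from Theorem 3.4 that no norm on this space satisfies both (N1) and (N2).

**Example 4.2.** *There is a continuous dual form on $c_0\times\ell_1$ whose MAS functions are not the common weak VZ functions of any countable family of norms.*

Let $B:=c_0\times\ell_1$ and $q(x,y):=\langle x,y\rangle$. Identify $B^*$ with $\ell_\infty\times\ell_1$, so that $\iota$ is the inclusion map. Since $\delta$ vanishes on $c_0$, the function $\tilde q(z,w):=\langle z,w\rangle+\delta(z)^2$ comes from a continuous dual form. The usual norm $(\|x\|^2+\|y\|^2)^{1/2}$ satisfies (N1) and (N2).

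For $S\subset\mathbb N$, let $f_S$ be the indicator function of
$$A_S:=\{(x,y)\in B\colon x=0\text{ off }S,\ y=0\text{ on }S\}.$$
Then $f_S$ represents $A_S$, and $f_S^*$ is the indicator function of the corresponding subspace of $\ell_\infty\times\ell_1$. Consequently, $f_S$ is an MAS function exactly when $S\notin\mathcal U$.

Now fix any norm. For $a\in A_S$, we have $p(a-c)=g(a-c)-\lfloor a,c\rfloor+q(c)$. This is coercive in $a$, uniformly for bounded $c$, so $c\mapsto\inf p(A_S-c)$ is continuous. Thus $f_S$ is a weak VZ function exactly when, for each $n\ge1$ and each $c$ in a fixed countable dense subset of $B$, some finitely supported $a\in A_S$ satisfies $p(a-c)<1/n$. For given $n$ and $c$, this is an open condition on $S$.

So, for any countable family of norms, the sets $S$ for which $f_S$ is a weak VZ function for every member of the family form a $G_\delta$ set. But $2^{\mathbb N}\setminus\mathcal U$ is not a $G_\delta$ set. If it were, then it and its image $\mathcal U$ under complementation would be disjoint dense $G_\delta$ sets.

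## 5 Applications to $E\times E^*$

In this section, $E$ is a nonzero Banach space, $B:=E\times E^*$ and $q(x,x^*):=\langle x,x^*\rangle$. The $q$-positive sets are then the nonempty monotone sets. As in [9], $B^*=E^{**}\times E^*$, $\iota(x,x^*)=(\hat x,x^*)$ and $\tilde q(x^{**},x^*)=\langle x^*,x^{**}\rangle$. For $u=(x^{**},x^*)$, we put $d(u):=\operatorname{dist}(x^{**},\hat E)$.

The case $K=0$ of our first result is the theorem of Marques Alves and Svaiter [6], which also appears in [9, Theorem 5.8].

**Theorem 5.1.** *Let $K\in\mathbb R$ and $A\subset E\times E^*$. The following conditions are equivalent:*

(a) *$A$ is maximally monotone and, for all $(x^{**},x^*)\in E^{**}\times E^*$,*
$$\inf_{(y,y^*)\in A}\langle x^*-y^*,x^{**}-\hat y\rangle\le K\operatorname{dist}(x^{**},\hat E)^2.\tag{5.1.1}$$

(b) *$A$ is represented by some $f\in\mathcal{PCLSC}(B)$ such that $f^*\ge\tilde q-Kd^2$.*

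*In this case, every function $h$ representing $A$ satisfies $h^*\ge\tilde q-Kd^2$.*

**Proof.** The function $s:=\tilde q-Kd^2$ is a dual function. By (3.5.1), condition (5.1.1) says that $\Theta_A\ge s$. Apply Theorem 3.4, taking $f:=\Phi_A$ for (a)$\Rightarrow$(b). ∎

In [9, Theorem 5.3], the class of VZ functions on $E\times E^*$ is shown to be the same for three one-parameter families of norms. We now allow all norms. Example 4.1 shows that the implication (ii)$\Rightarrow$(i) below fails in general continuous SSD spaces.

**Theorem 5.2.** *Let $E$ be separable.*

(a) *For every $K\ge0$, there is a norm on $B$ such that $\|\iota\|\le1$ and $g^*\ge|\tilde q|+Kd^2$.*

(b) *For $f\in\mathcal{PC}(B)$ with $f\ge q$, the following conditions are equivalent:*

- (i) *$f$ is a VZ function for some norm satisfying (N1).*
- (ii) *$f$ is a weak VZ function for some norm.*
- (iii) *$f^*\ge\tilde q-Kd^2$ for some $K\ge0$.*

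**Proof.** (a) Let $M:=2K$, and let $E_1\subset E_2\subset\cdots$ be finite dimensional subspaces of $E$ with dense union. We write $U(X)$ for the closed unit ball of $X$. For $v=(z^{**},z^*)\in B^*$, put
$$N(v):=\|z^{**}\|+\sup_n\Big[\big\|z^*|_{E_n}\big\|+M\operatorname{dist}(z^{**},\hat E_n)\Big].$$
Letting $n\to\infty$, we see that
$$N(v)\ge\|z^{**}\|+\|z^*\|+Md(v).\tag{5.2.1}$$
Thus $N$ is an equivalent norm on $B^*$. It is weak\* lower semicontinuous, so it is dual to a norm $N_1$ on $B$. Let $N_0:=N\circ\iota$, which is another norm on $B$. Then
$$\lfloor b,c\rfloor\le N_0(b)N_1(c)\qquad(b,c\in B).\tag{5.2.2}$$
Writing $N_0^*$ for the norm dual to $N_0$, we will prove that
$$\lceil u,v\rceil+Md(u)d(v)\le N_0^*(u)N(v)\qquad(u,v\in B^*).\tag{5.2.3}$$

Define weak\* compact convex subsets of $B^*$ by
$$V_n:=U(\hat E_n)\times\big(U(E^*)+MU(E_n^\perp)\big),\qquad T_n:=U(E^{**})\times\big(U(E^*)+MU(E_n^\perp)\big).$$
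Then $V_n\subset T_n\cap\iota(B)$. The sets $T_n$ decrease, and their intersection is $V_\infty:=U(E^{**})\times U(E^*)$. Furthermore,
$$N(v)=\sup\big\{\lceil w,v\rceil\colon w\in V_n,\ 1\le n<\infty\big\}.\tag{5.2.4}$$
Taking $v=\iota b$ shows that the unit ball of $N_0^*$ is the weak\* closed convex hull of $\bigcup_{n<\infty}V_n$.

Let $N_0^*(u)\le1$. Then $u$ is the weak\* limit of a net of finite convex combinations $\sum_n\theta_n^\gamma w_n^\gamma$, with $w_n^\gamma\in V_n$. Passing to a subnet, we may suppose that $\theta_n^\gamma\to\theta_n$ and $w_n^\gamma\to w_n\in V_n$ for every $n$. For each $m$,
$$u-\sum_{n\le m}\theta_nw_n\in\Big(1-\sum_{n\le m}\theta_n\Big)T_m.$$
Put $\theta_\infty:=1-\sum_n\theta_n$ and let $m\to\infty$. We obtain $w_\infty\in V_\infty$ such that
$$u=\sum_{n<\infty}\theta_nw_n+\theta_\infty w_\infty,$$
where the series converges in norm. Since $\iota(B)$ is closed, $d(u)\le\theta_\infty$. From (5.2.4) and (5.2.1),
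$$\lceil u,v\rceil+Md(u)d(v)\le(1-\theta_\infty)N(v)+\theta_\infty\big(\|z^{**}\|+\|z^*\|+Md(v)\big)\le N(v).$$
This proves (5.2.3).

By (5.2.2) and (5.2.3), Lemma 6.1 applies with $G:=\frac12N_0^2$ and $H:=\frac12N_1^2$. It gives a norm for which
$$\lfloor b,c\rfloor\le g(b)+g(c)\quad\text{and}\quad\lceil u,v\rceil+Md(u)d(v)\le g^*(u)+g^*(v).$$
The first inequality implies that $\|\iota\|\le1$. The second, with $v=\pm u$, gives $g^*\ge|\tilde q|+Kd^2$.

(b) It is trivial that (i)$\Rightarrow$(ii). If (ii) holds, Lemma 2.6 gives $f^*(u)\ge\tilde q(u)-\inf\tilde p(u-\iota(B))$. Since $\tilde p$ is bounded above by a multiple of $\|\cdot\|^2$, (iii) follows.

If (iii) holds, the norm from (a) satisfies (N1) and is $(\tilde q-Kd^2)$-admissible. So (i) follows from Theorem 3.4. ∎

**Corollary 5.3.** *Let $E$ be separable and $T\colon E\to E^*$ be monotone and Lipschitz. Then the graph of $T$ is $p$-dense for some norm on $E\times E^*$ with $\|\iota\|\le1$.*

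**Proof.** The graph is maximally monotone, since $T$ is continuous and everywhere defined. Let $L$ be a Lipschitz constant for $T$, $u=(x^{**},x^*)\in B^*$ and $t>r>d(u)$.

Choose $x\in E$ with $\|x^{**}-\hat x\|\le r$, and put $w^*:=x^*-Tx$. Choose $z\in U(E)$ with $t\langle z,w^*\rangle\ge r\|w^*\|$, and put $y:=x+tz$. Then $\langle w^*,x^{**}-\hat y\rangle\le0$, and so
$$\langle x^*-Ty,x^{**}-\hat y\rangle\le\langle Tx-Ty,x^{**}-\hat y\rangle\le Lt(r+t).$$
Letting $t$ and $r$ decrease to $d(u)$, we obtain (5.1.1) with $K:=2L$. The norm from Theorem 5.2(a) is $(\tilde q-Kd^2)$-admissible, so Theorems 5.1 and 3.4 complete the proof. ∎

**Remark 5.4.** Corollary 5.3 applies to the tail operator from $\ell_1$ into $\ell_\infty$, whose graph is not $p$-dense for the usual norm [11]. Thus the invariance in [9, Theorem 5.3] does not extend to all norms with $\|\iota\|\le1$.

Theorem 5.2(a) also shows that, for every separable nonreflexive $E$, some norm on $E\times E^*$ satisfies (N1) and (N2) but not (N3), even with the usual dual form.

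## 6 Appendix: averaging two norms

The iteration in the next proof is due to Asplund [1]. We check that it preserves the inequalities needed in Theorem 5.2.

**Lemma 6.1.** *Let $G$ and $H$ each be half the square of a norm on $B$. Let $\beta\colon B\times B\to\mathbb R$ and $\tilde\beta\colon B^*\times B^*\to\mathbb R$ be symmetric, and convex in each variable. Suppose that, for all $b,c\in B$ and $u,v\in B^*$,*
$$\beta(b,c)\le G(b)+H(c)\quad\text{and}\quad\tilde\beta(u,v)\le G^*(u)+H^*(v).\tag{6.1.1}$$
*Then there is a norm such that (6.1.1) holds with both $G$ and $H$ replaced by $g$.*

**Proof.** Define
$$G\oplus H:=\tfrac12(G+H),\qquad(G\odot H)(c):=\inf\big\{\tfrac12G(c_1)+\tfrac12H(c_2)\colon c_1+c_2=2c\big\}.$$
Each of these is again half the square of a norm. By Lemma 1.5(c), $(G\oplus H)^*=G^*\odot H^*$, and direct computation gives $(G\odot H)^*=G^*\oplus H^*$.

If $c_1+c_2=2c$, then convexity and symmetry give
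$$\beta(b,c)\le\tfrac12\big[H(b)+G(c_1)\big]+\tfrac12\big[G(b)+H(c_2)\big].$$
Thus $\beta(b,c)\le(G\oplus H)(b)+(G\odot H)(c)$. The same argument applies to $\tilde\beta$. Using symmetry once more, we see that (6.1.1) holds for the pair $(G\oplus H,G\odot H)$.

Put $(G_0,H_0):=(G,H)$ and $(G_{n+1},H_{n+1}):=(G_n\oplus H_n,G_n\odot H_n)$. For $n\ge1$,
$$H_n\le H_{n+1}\le G_{n+1}\le G_n\quad\text{and}\quad G_{n+1}-H_{n+1}\le\tfrac12(G_n-H_n).$$
So both sequences converge to a function $g$ which is half the square of a norm. Moreover, $(1-\varepsilon_n)g\le H_n\le G_n\le(1+\varepsilon_n)g$ for some sequence $\varepsilon_n\to0$. It follows that $G_n^*$ and $H_n^*$ converge pointwise to $g^*$, and we can pass to the limit in (6.1.1). ∎
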